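\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Hd}{\mathcal{H}^{d-1}}
\newcommand{\Gc}{\mathcal{G}_c}
\newcommand{\Jt}{\mathcal{J}_t}
\newcommand{\one}{\mathbf{1}}
\newcommand{\res}{\,\llcorner\,}

\title{A uniform excess over the Griffith energy in the limit of a nonlocal peridynamic model: Cracks of arbitrary shape and speed}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the double well peridynamic model of brittle fracture in the limit of vanishing horizon. The dimension is any $d\ge2$, and nothing is assumed about the shape or motion of the crack. The number of bonds that soften, counted separately in tension and compression, is shown to exceed the number that cross a flat crack of the same area by a fixed factor. Hence a limit crack costs at least $\Gc+\gamma$ per unit area unless softened bonds heal, where $\gamma>0$ depends only on the material. When loss of strength is made permanent, a gap of this kind holds with no condition on healing. The crack structure assumed in earlier derivations of the classic kinetic relation is shown to exclude crack growth.
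\end{abstract}

\section{Introduction}

In peridynamics \cite{Silling} the points of a solid interact through bonds shorter than a horizon $\epsilon$. The displacement satisfies
\[
\rho\,\ddot u(x,t)=\int_{|y-x|<\epsilon}\mathbf f(y,x)\,dy+b(x,t),
\]
and a crack is a place where the bonds have lost their strength. No law of crack growth is imposed. The toughness $\Gc$ assigned to the model is the energy needed to break the bonds that cross a unit area of a plane. One expects the limit $\epsilon\to0$ to be classic dynamic fracture \cite{Freund} with this toughness. In this paper we show that the dynamics cannot break those bonds without softening others, or softening some of them twice.

For double well potentials Lipton \cite{Lipton14,Lipton16} showed that limit evolutions have bounded Griffith energy and satisfy an energy inequality with the constant $\Gc$. Lipton and Jha \cite{LJ19} treated the single edge notch in tension. They assume that the softened bonds are those crossing the line of symmetry, that these bonds go on to fail, and that the crack is open. Assuming also uniform convergence away from the tip and steady internal energy near it, they derive the kinetic relation $\Phi=\Gc V$. Here $\Phi$ is the energy flux into the tip and $V$ is its speed; see \cite[Proposition 7]{LJ19} and \cite{JL20}. A flat zone of failed bonds is also prescribed in the passage to the limit in \cite{LJ21}, and for a model with damage in \cite{LB}.

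We remove these hypotheses and obtain the following results. The constants do not depend on the specimen, the load, the crack path or the crack speed.
\begin{itemize}
\item The count of softened bonds per unit area of limit crack exceeds the count that defines $\Gc$ by a fixed amount (Proposition \ref{p:count}).
\item For the model of \cite{LJ19}, the energy released plus the fracture energy of the healed bonds is at least $(\Gc+\gamma)$ times the crack area (Proposition \ref{p:heal}).
\item Suppose a fraction $\beta>0$ of the strength lost by softening is never regained. Then the energy released is at least $(\Gc+\beta\gamma)$ times the crack area, so no classic evolution with a growing crack is a limit (Proposition \ref{p:memory}).
\item A crack cannot grow with the softening zone assumed in \cite{LJ19}, even if that assumption is only made asymptotically (Proposition \ref{p:hyp}).
\end{itemize}

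Cracks in lattices are known to consume extra energy by emitting waves \cite{Slepyan}. The mechanism here is a different one. A jump in a peridynamic displacement obeys an ordinary differential equation. This was observed by Weckner and Abeyaratne \cite{WA} and used to formulate nucleation criteria in \cite{SWAB} and \cite[Section 3]{Lipton16}. We show that a crack made with the minimal number of bonds must be flat on the scale of the horizon. For such a crack the equation for the jump has a strictly restoring force, so the jump cannot open without first oscillating. We also use the slicing method of Gobbino \cite{Gobbino}.

Section \ref{s:model} presents the model and section \ref{s:tough} its toughness and elastic energy. Section \ref{s:limit} describes the limit evolution, and section \ref{s:results} states the principal results. Existence and energy balance are treated in section \ref{s:exist}. Sections \ref{s:slice}--\ref{s:jump} contain the lemmas, which are assembled in section \ref{s:proofs}. Section \ref{s:concl} concludes.

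\section{Nonlocal dynamics}\label{s:model}

The specimen is a bounded open set $D\subset\R^d$, $d\ge2$. Notches and slits are part of $\partial D$. A \emph{bond} is a pair $(x,y)$ with $0<|y-x|<\epsilon$ whose segment lies in $D$. Sets of bonds are always taken symmetric in $x$ and $y$. With $e=(y-x)/|y-x|$, the elongation of the bond is $(u(y)-u(x))\cdot e$ and its scaled strain is
\[
r=\frac{(u(y)-u(x))\cdot e}{\sqrt{|y-x|}} .
\]
In the notation of \cite{LJ19} this is $\sqrt{|y-x|}\,S$. It vanishes for the \emph{rigid motions} $x\mapsto c+\Omega x$ with $\Omega$ skew.

\subsection{The class of potentials}

The influence function $J$ is bounded, continuous and positive on $[0,1)$ and zero elsewhere. Let $\omega_d$ be the volume of the unit ball of $\R^d$. Bonds are counted with the measure
\[
dm^\epsilon=\frac{J(|y-x|/\epsilon)}{\omega_d\,\epsilon^{d+1}}\,dy\,dx .
\]
The potential is $g(r)=h(r^2)$, where $h\in C^2[0,\infty)$ is concave, $h(0)=0$ and $h(\infty)=C^+\in(0,\infty)$. We assume that $g''$ is bounded and that the force $g'$ has a single peak at $r^c>0$:
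\[
g''>0\ \text{on }[0,r^c),\qquad g''\le0\ \text{ and }\ g'<g'(r^c)\ \text{ on }(r^c,\infty).
\]
The choice $g(r)=C^+(1-\exp(-kr^2))$, $J(s)=1-s$ used in the simulations of \cite{LJ19} is an example.

The bond force in \cite{LJ19} is $g'(r)$. We also allow a bond to remember that it has softened. Put
\[
r_\pm(t)=\max\Big\{r^c,\ \max_{0\le s\le t}\big(\pm r(s)\big)\Big\}.
\]
Then $g'(r_+)$ and $g'(r_-)$ are the residual strengths in tension and in compression. For a parameter $\beta\in[0,1]$ the bond force is
\begin{equation}\label{e:force}
f=(1-\beta)\,g'(r)+\beta\max\big\{-g'(r_-),\ \min\{g'(r),\,g'(r_+)\}\big\}.
\end{equation}
The case $\beta=0$ is the model of \cite{LJ19}. For $\beta=1$ a bond never carries more than its residual strength. For every $\beta$ we have $f=g'(r)$ until the bond unloads after softening. Dependence on the largest past strain appears in \cite{DTT,LB}, and separate histories for tension and compression are familiar from damage mechanics \cite{Mazars}.

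\subsection{Equation of motion}

The displacement $u^\epsilon$ solves
\begin{equation}\label{e:motion}
\rho\,\ddot u^\epsilon(x,t)=\frac{2}{\omega_d\,\epsilon^{d+1}}\int J\Big(\frac{|y-x|}{\epsilon}\Big)\frac{f\,e}{\sqrt{|y-x|}}\,dy+b(x,t),\qquad 0<t<T,
\end{equation}
where the integral is over the bonds at $x$. The data
\[
u^\epsilon(0)=u_0\in H^1(D;\R^d),\qquad \dot u^\epsilon(0)=v_0\in L^2(D;\R^d),\qquad b\in L^\infty(D\times(0,T);\R^d)
\]
do not depend on $\epsilon$. No symmetry is required.

\section{Fracture toughness and elastic energy}\label{s:tough}

The bonds that cross a unit area of a hyperplane have the same measure $m_0$ for every $\epsilon$. It determines the toughness:
\[
m_0=\frac1{\omega_d}\int_{|\xi|<1}J(|\xi|)\,|\xi_d|\,d\xi,\qquad \Gc=C^+m_0 .
\]
The elastic energy density at a symmetric strain $F$ is
\[
W(F)=\frac{h'(0)}{\omega_d}\int_{|\xi|<1}J(|\xi|)\,|\xi|\,(Fe\cdot e)^2\,d\xi,\qquad e=\xi/|\xi| .
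\]
These are the calibrations of \cite{Lipton16,LJ19}.

\section{The limit evolution and the softening zone}\label{s:limit}

Let $\epsilon_n\to0$. Along a subsequence $u^{\epsilon_n}(t)\rightharpoonup u^0(t)$ and $\dot u^{\epsilon_n}(t)\rightharpoonup\dot u^0(t)$ in $L^2$ for every $t$; see section \ref{s:exist}. We fix a time $t$ at which the limit is a fracture displacement, in the sense that
\begin{equation}\label{e:conv}
u^{\epsilon_n}(t)\to u^0(t)\ \text{ in measure},\qquad u^0(t)\in GSBD(D).
\end{equation}
Here $GSBD\supset SBD$ is the space introduced in \cite{DalMaso}. For $\beta=0$, under the uniform bound on $u^\epsilon$ assumed in \cite{LJ19}, property \eqref{e:conv} is supplied by \cite{Lipton16}. We do not use that bound. We write $\mathcal Eu^0$ for the approximate symmetric gradient and $\Jt$ for the jump set of $u^0(t)$. The set $\Jt$ is the crack.

The \emph{energy released} by the limit evolution is
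\[
\mathcal R(t)=E(0)+\int_0^t\!\!\int_Db\cdot\dot u^0\,dx\,ds-E(t),\qquad E(t)=\int_D\frac\rho2|\dot u^0|^2+W(\mathcal Eu^0)\,dx .
\]
For a classical solution with one tip, $\mathcal R(t)=\int_0^t\Phi\,ds$. The kinetic relation $\Phi=\Gc V$ then integrates to Griffith's balance
\begin{equation}\label{e:griffith}
\mathcal R(t)=\Gc\,\Hd(\Jt).
\end{equation}

\begin{definition}
A bond has \emph{softened} by time $t$ if $|r(s)|\ge r^c$ for some $s\le t$. It has \emph{healed} if, in addition, $|r(s')|\le r^c/2$ for some $s'\in(s,t]$. We set
\[
H^\epsilon(t)=C^+\,m^\epsilon(\{\text{bonds healed by time }t\}).
\]
For $\theta>0$ the \emph{softening count} of a bond is
\[
N_\theta=\one_{\{r_+(t)\ge r^c+\theta\}}+\one_{\{r_-(t)\ge r^c+\theta\}} .
\]
\end{definition}

Let $F_n\ge0$ be functions of the bond with $\sup_n\int F_n\,dm^{\epsilon_n}<\infty$. We write $\langle F_n\rangle$ for a weak$^*$ limit in $D$ of the measures $A\mapsto\int_{\{x\in A\}}F_n\,dm^{\epsilon_n}$. When several such limits occur they are taken along a common subsequence.

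\section{Energy released by the crack in the local limit}\label{s:results}

All the results of this section concern a time $t$ satisfying \eqref{e:conv}. The first is the basis for the others.

\begin{proposition}\label{p:count}
There are $\theta>0$ and $\gamma_0>0$, depending only on $d$, $g$ and $J$, such that for every $\beta\in[0,1]$ every limit $\langle N_\theta\rangle$ satisfies
\[
\langle N_\theta\rangle\ \ge\ (m_0+\gamma_0)\,\Hd\res\Jt .
\]
In particular $\liminf_n\int N_\theta\,dm^{\epsilon_n}\ge(m_0+\gamma_0)\Hd(\Jt)$.
\end{proposition}

In the next two statements $\gamma>0$ depends only on $d$, $g$ and $J$.

\begin{proposition}\label{p:heal}
For the double well model, $\beta=0$,
\[
\mathcal R(t)+\liminf_{n\to\infty}H^{\epsilon_n}(t)\ \ge\ (\Gc+\gamma)\,\Hd(\Jt).
\]
\end{proposition}

Hypothesis 2 of \cite{LJ19} expresses that softened bonds go on to fail. Keep only the weak form $H^{\epsilon_n}(t)\to0$ of this idea and drop the other hypotheses. For a classical limit with tip at $\ell^0(t)$, Proposition \ref{p:heal} gives
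\[
\int_0^t\Phi\,ds\ \ge\ (\Gc+\gamma)\big(\ell^0(t)-\ell^0(0)\big).
\]
So in the absence of healing, $\Phi=\Gc V$ holds only for a crack at rest. If loss of strength is built into the force law, no assumption on healing is needed.

\begin{proposition}\label{p:memory}
For $0<\beta\le1$,
\[
\mathcal R(t)\ \ge\ (\Gc+\beta\gamma)\,\Hd(\Jt).
\]
Hence no evolution that satisfies \eqref{e:griffith} with $\Hd(\Jt)>0$ is a limit of solutions of \eqref{e:motion}.
\end{proposition}

Hypothesis 1 of \cite{LJ19} requires every softened bond to cross the line of symmetry. The last result addresses this hypothesis, first exactly and then asymptotically.

\begin{proposition}\label{p:hyp}
Let $\beta=0$ and let $\Gamma$ be a hyperplane.
\begin{enumerate}
\item[(a)] Suppose $u_0$, $v_0$ and $b$ are continuous near $\Gamma\cap D$. If for all $n$ almost every bond with $|r(t)|\ge r^c$ crosses $\Gamma$, then $\Hd(\Jt)=0$.
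\item[(b)] For general data, let $O^\epsilon$ be the set of bonds that by time $t$ have either softened without crossing $\Gamma$, or softened both in tension and in compression. Then
\[
\liminf_{n\to\infty} m^{\epsilon_n}(O^{\epsilon_n})\ \ge\ \tfrac12\gamma_0\,\Hd(\Jt).
\]
\end{enumerate}
\end{proposition}

Part (a) applies to a notched plate that starts from rest and is loaded near its top and bottom edges. For that problem the hypotheses of \cite{LJ19} can hold only if the limit has no crack.

\section{Existence, uniqueness and energy balance}\label{s:exist}

The force \eqref{e:force} is bounded, and it is Lipschitz in the history of $r$ for the supremum norm. The kernel $|y-x|^{-1}$ is locally integrable. The contraction principle, applied to $u^\epsilon-u_0-tv_0$ in an exponentially weighted supremum norm, therefore gives a unique solution. It is $C^{1,1}$ in time at each point, and
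\begin{equation}\label{e:acc}
\rho|\ddot u^\epsilon|\le C\epsilon^{-3/2}+\|b\|_\infty .
\end{equation}

For $0\le p\le q$ and $q\ge r^c$ put $\Delta(p,q)=\int_p^q\max\{g'(s)-g'(q),0\}\,ds$, and define
\[
G=g(r)+\beta\big[\Delta(\max\{r,0\},r_+)+\Delta(\max\{-r,0\},r_-)\big].
\]
Then $G=g(r)$ at time $0$, and $\dot G=f\dot r$. Indeed, where $r<r_+$ the history $r_+$ is locally constant and the chain rule applies to the first $\Delta$. Where $r=r_+$ this term has zero derivative, since $\Delta(p,q)\le C(q-p)^2$. The second $\Delta$ is treated in the same way.

The inequality $h(s)\le h'(0)s$ and Jensen's inequality along each bond give $\int g(r(0))\,dm^\epsilon\le\int_DW(\mathcal Eu_0)\,dx$. Multiplying \eqref{e:motion} by $\dot u^\epsilon$ we find
\[
\frac\rho2\|\dot u^\epsilon(t)\|_{L^2}^2+\int G(t)\,dm^\epsilon\ \le\ E(0)+\int_0^t\!\!\int_Db\cdot\dot u^\epsilon\,dx\,ds .
\]
By Gronwall's inequality the left side is bounded uniformly in $\epsilon$ and $t$. Since $f^2\le g'(r)^2\le Cg(r)$, the quantity $\int\ddot u^\epsilon\cdot\varphi\,dx$ is uniformly bounded for each $\varphi\in C_c^\infty(D;\R^d)$. The weak convergence stated in section \ref{s:limit} follows from the Arzel\`a--Ascoli theorem. Lower semicontinuity of the kinetic energy then yields
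\begin{equation}\label{e:release}
\mathcal R(t)\ \ge\ \limsup_{n\to\infty}\int G(t)\,dm^{\epsilon_n}-\int_DW(\mathcal Eu^0(t))\,dx .
\end{equation}

\section{Lower bounds by slicing}\label{s:slice}

The next lemma is a local form of the lower bound of \cite{Gobbino,Lipton16}. We recall the argument.

\begin{lemma}\label{l:slice}
For the strains at time $t$ and every $\Lambda>0$,
\[
\langle g(r)\rangle\ge W(\mathcal Eu^0)\,dx,\qquad \langle\one_{\{|r|\ge\Lambda\}}\rangle\ge m_0\,\Hd\res\Jt .
\]
\end{lemma}

\begin{proof}
Let $B\Subset D$ be a ball. For any $F\ge0$,
\[
\int_{B\times B}F\,dm^\epsilon=\frac1{\omega_d}\int_{|\xi|<1}J(|\xi|)|\xi|\int_{\xi^\perp}\int_0^1\sum_iF(x_i,x_{i+1})\,ds\,dz\,d\xi,
\]
where the nodes $x_i=z+(i+s)\epsilon\xi$ range over $B$. On each line let $\phi_n$ interpolate the nodal values of $u^{\epsilon_n}(t)\cdot e$. We take $\phi_n$ affine on bonds with $|r|<\Lambda$, and piecewise constant with one jump on each other bond. Then $\int|\phi_n'|^2=\sum_{|r|<\Lambda}r^2$, and $\phi_n$ has $\#\{|r|\ge\Lambda\}$ jumps. Both quantities are at most $C_\Lambda\sum g(r)$.

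Along a subsequence, $\phi_n$ converges in measure to the slice of $u^0(t)\cdot e$ for almost every $(\xi,z,s)$. Each of the two quantities is lower semicontinuous along sequences for which both are bounded. By the slicing theorems of \cite{DalMaso}, the slice has derivative $\mathcal Eu^0e\cdot e$ and jumps at the points of $\Jt$ where $[u^0]\cdot e\ne0$. For almost every $e$ this is $\Hd$-almost all of $\Jt$.

Apply Fatou's lemma to $F+\delta g(r)$, with $F=\one_{\{|r|\ge\Lambda\}}$ and with $F=r^2\one_{\{|r|<\Lambda\}}$, and let $\delta\to0$. Using the area formula and the concavity of $h$ we get
\[
\langle\one_{\{|r|\ge\Lambda\}}\rangle(\overline B)\ge m_0\Hd(\Jt\cap B),\qquad
\langle g(r)\rangle(\overline B)\ge\frac{g(\Lambda)}{h'(0)\Lambda^2}\int_BW(\mathcal Eu^0)\,dx .
\]
Let $\Lambda\to0$ in the second bound and differentiate the measures.
\end{proof}

\section{Geometry of a minimal softening zone}\label{s:flat}

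In this section and the next the horizon is $1$, and we write $m=m^1$. We first show that a field with few highly strained bonds is nearly rigid. It will matter that the exceptional set depends only on the set of those bonds and not on the field.

\begin{lemma}\label{l:rigid}
Let $P$ be a rectangular box. There is a constant $C_P$, and for each $\zeta>0$ a number $c>0$, with the following property. For each set $\Sigma$ of bonds in $P$ with $m(\Sigma)\le c$ there is $Z\subset P$ with $|Z|\le\zeta$ such that every field $u$ with $|r|\le2r^c$ outside $\Sigma$ satisfies
\[
|u-R|\le C_P\quad\text{on }P\setminus Z
\]
for some rigid motion $R$. For a cube of side $s\le1/d$ one can take $C_P=C\sqrt s$.
\end{lemma}

\begin{proof}
In a cube of side $s\le1/d$ any two points form a bond. Fix a nondegenerate simplex in the cube, of size comparable to $s$. If $c$ is small, Fubini's theorem provides points $x_0,\dots,x_d$ near its vertices such that no pair of them belongs to $\Sigma$ and
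\[
Z=\{x:(x,x_i)\in\Sigma\text{ for some }i\}
\]
has measure at most $\zeta$.

The elongations of the edges of a simplex determine the displacements of its vertices up to a rigid motion. After subtracting one we have $|u(x_i)|\le C\sqrt s$. For $x\notin Z$ it follows that $|u(x)\cdot e_i|\le C\sqrt s$, where $e_i$ is the direction from $x$ to $x_i$. One of the simplices spanned by $x$ and a face has at least $1/(d+1)$ of the volume of the original simplex. So $d$ of the vectors $e_i$ have determinant bounded away from zero, and $|u(x)|\le C\sqrt s$.

A general box is covered by finitely many overlapping cubes of this kind. The rigid motions of neighboring cubes are comparable, because an affine map bounded on half of a box is bounded, up to a constant factor, on all of it.
\end{proof}

The last observation also shows that $R$ may be replaced by the $L^2(P\setminus Z')$ projection of $u$ onto the rigid motions, for any $Z'\supset Z$ with $|Z'|\le|P|/2$. These projections are uniformly bounded in the supremum norm.

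Let $Q=(-4,4)^d$ and $Q^\pm=Q\cap\{\pm x_d>0\}$. A bond in $Q$ is \emph{one-sided} if both ends lie in $Q^+$ or both lie in $Q^-$.

\begin{lemma}\label{l:flat}
Let $L_n,\lambda_n\to\infty$ and let $a$ be a unit vector. On the ball $B_{L_n}$ let $u_n$ be a field, $\mu_n$ a measure, and $\Sigma_n$ a set of bonds outside which $|r|\le2r^c$. Put $U_n=u_n/\lambda_n$ and suppose that
\begin{enumerate}
\item[(i)] $U_n(L_n\,\cdot)\to a\one_{\{x_d>0\}}$ in measure on $B_1$;
\item[(ii)] $\int g(r)\,dm=o(\lambda_n^2L_n^{d-2})$;
\item[(iii)] $m(\Sigma_n)+\mu_n(B_{L_n})\le(m_0+o(1))\,\omega_{d-1}L_n^{d-1}$.
\end{enumerate}
Then, along a subsequence and after moving the origin to a suitable point of $B_{2L_n/3}$,
\[
\mu_n(Q)\to0,\qquad m(\{\text{one-sided bonds in }\Sigma_n\})\to0,\qquad U_n\to a\one_{Q^+}\ \text{in measure on }Q .
\]
\end{lemma}

\begin{proof}
We often omit the index $n$. We use repeatedly that, for $v\neq0$,
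\begin{equation}\label{e:dir}
\text{the directions $e$ with }|v\cdot e|\le\kappa|v|\text{ have measure at most }C\kappa .
\end{equation}

\emph{Step 1: counting along chains.} For $|\xi|<1$ with $\xi_d>0$, a \emph{chain} is a set of nodes $(x+\mathbb Z\xi)\cap B_L$. We give chains the measure $2\omega_d^{-1}J(|\xi|)\,dx\,d\xi$, with $x\in\R^d/\mathbb Z\xi$. Then $m(\Sigma)$ is the integral over chains of the number of consecutive pairs in $\Sigma$. The chains whose line meets the disc $B_L\cap\{x_d=0\}$ have measure $m_0\omega_{d-1}L^{d-1}$.

Fix $\delta>0$. Consider the chains with $|a\cdot e|\ge5\delta$ whose line meets this disc inside $B_{(1-\delta)L}$. Each has at least $\delta L-1$ nodes within distance $\delta L$ of the meeting point on either side. By (i), all but measure $o(L^{d-1})$ of them have such a node below the disc with $|U|\le\delta$, and one above it with $|U-a|\le\delta$.

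The variation of $U\cdot e$ over the bonds of a chain that are not in $\Sigma$ is at most
\[
\lambda^{-1}\sum|r|\,|\xi|^{1/2}\le C\lambda^{-1}L^{1/2}\Big(\sum g(r)\Big)^{1/2}.
\]
By (ii) this is at most $\delta$ outside a set of chains of measure $o(L^{d-1})$. Each remaining chain must contain a bond of $\Sigma$ between the two nodes.

Now let $\delta=\delta_n\to0$ so slowly that these estimates persist and $\delta_n\lambda_n\to\infty$. The remaining chains have measure $(m_0-o(1))\omega_{d-1}L^{d-1}$. By (iii), all but measure $o(L^{d-1})$ of $\Sigma$ lies on remaining chains that contain exactly one bond of $\Sigma$, and $\mu(B_L)=o(L^{d-1})$. Call a bond of $\Sigma$, with lower end $x$ and upper end $y$, \emph{regular} if
\begin{equation}\label{e:regular}
|a\cdot e|\ge5\delta,\qquad|U(x)\cdot e|\le2\delta,\qquad|(U(y)-a)\cdot e|\le2\delta .
\end{equation}
The single bond on such a chain is regular. Writing $\Sigma'$ for the bonds of $\Sigma$ that are not regular, we obtain
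\begin{equation}\label{e:few}
m(\Sigma')+\mu(B_L)=o(L^{d-1}),\qquad m(\{\text{regular bonds in }B_{L/2}\})\ge cL^{d-1}.
\end{equation}

\emph{Step 2: regular bonds are concentrated.} For a unit lattice cube $q$ meeting $B_{L/2}$, let $q^*$ be the concentric cube of side $5$. Call $q$ \emph{quiet} if the bonds of $\Sigma$ in $q^*$ have measure at most $c_0$. For a quiet cube, Lemma \ref{l:rigid} gives a rigid motion $R$ with $|u-R|\le C$ on $q^*$ outside a set whose measure tends to zero with $c_0$.

Let $X$ be the set of points within distance $1$ of $q$ at which $|u-R|>K$. By \eqref{e:dir} we can fix $c_0$ small and $K$ large so that at each $x\in X$ at least three quarters of the bonds, weighted by $J$, belong to $\Sigma$. By \eqref{e:regular} the bonds $(x-\xi,x)$ and $(x,x+\xi)$ are never both regular. So at least a quarter of the bonds at $x$ belong to $\Sigma'$.

A regular bond has elongation at least $\delta\lambda$ in absolute value, which exceeds $2K$ for large $n$. If it starts in $q$, it therefore has an end in $X$. Thus
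\[
m(\{\text{regular bonds starting in }q\})\le C|X|\le C\,m(\Sigma'\cap(q^*\times q^*)).
\]
By \eqref{e:few} the quiet cubes carry regular bonds of total measure $o(L^{d-1})$. Every cube carries bounded measure, so at least $cL^{d-1}$ cubes are not quiet. By \eqref{e:few} again we can choose one of them, $q$, and center it at the origin, so that on $Q'=(-10,10)^d$
\begin{equation}\label{e:window}
m(\Sigma'\cap(Q'\times Q'))+\mu(Q')\to0,\qquad m(\{\text{regular bonds in }q^*\})\ge c_0/2 .
\end{equation}

\emph{Step 3: flatness.} By the pigeonhole principle there are $\eta_n\to0$ with $\eta_n\ge\sqrt{\delta_n}$ such that
\[
\big|\{x\in Q':\eta_n<\operatorname{dist}(U_n(x),\{0,a\})\le\sqrt{\eta_n}\}\big|\to0 .
\]
Partition $Q'$ into $E^-=\{|U|\le\eta\}$, $E^+=\{|U-a|\le\eta\}$ and the remainder $E^0$.

By \eqref{e:dir} and \eqref{e:regular}, the regular bonds that do not lead upward from $E^-$ to $E^+$ have measure $O(\delta/\eta)$. A bond outside $\Sigma$ with $x\in E^+$ and $y\notin E^+$ satisfies $|(U(y)-a)\cdot e|\le2\eta$. Outside a set of $y$ of vanishing measure it also satisfies $|U(y)-a|>\sqrt\eta$. By \eqref{e:dir} such bonds have vanishing measure, and the same holds with $E^-$ in place of $E^+$. So, up to a set of vanishing measure:
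\begin{itemize}
\item bonds in $\Sigma$ lead upward from $E^-$ to $E^+$;
\item all other bonds have both ends in the same one of $E^-$, $E^+$, $E^0$.
\end{itemize}

Let $\chi^-,\chi^+,\chi^0$ be weak$^*$ limits of the three indicator functions. For almost every bond in $Q'$,
\[
\chi^0(x)(1-\chi^0(y))=0,\qquad\text{and}\qquad \chi^+(x)(1-\chi^+(y))=0\ \text{ if }y_d>x_d .
\]
By \eqref{e:window}, neither $\chi^-$ nor $\chi^+$ vanishes identically on $q^*$. The first identity and connectedness give $\chi^0=0$.

Any point of $Q'$ can be reached from any lower point by short upward steps. So the second identity shows that if $\chi^+>0$ on a set of positive measure below some level, then $\chi^+=1$ almost everywhere above that level. Hence $\chi^+=1-\chi^-=\one_{\{x_d>l\}}$ for some $|l|\le5/2$. The limits are indicator functions, so the convergence is strong. Moving the origin to $(0,\dots,0,l)$ completes the proof.
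\end{proof}

\section{Dynamics of the jump across a flat softening zone}\label{s:jump}

We now show that the configuration found in Lemma \ref{l:flat} cannot be reached from intact material.

\begin{lemma}\label{l:cut}
Let $u_n$ be solutions of \eqref{e:motion} on $[0,T_n]$ with $\epsilon=\rho=1$, parameters $\beta_n\in[0,1]$ and body forces $b_n$, on domains containing $(-5,5)^d$. Let $\theta_n\to0$, $\lambda_n\to\infty$ and $|a|=1$. The following cannot all hold:
\begin{enumerate}
\item[(C1)] $\|b_n\|_\infty\to0$ and $\int_Q|\nabla u_n(0)|^2+|\dot u_n(0)|^2\,dx\to0$;
\item[(C2)] the one-sided bonds for which $|r|$ ever reaches $r^c+\theta_n$ have measure tending to zero;
\item[(C3)] the bonds in $Q$ for which $r$ reaches both $2r^c$ and $-2r^c$ have measure tending to zero;
\item[(C4)] $u_n(T_n)/\lambda_n\to a\one_{Q^+}$ in measure on $Q$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose they hold. We use two small parameters: first $\alpha$ is chosen, and then $\eta$. The constants $C$, $C_0$ and $c_*$ are independent of both.

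\emph{Step 1: stopping when the opening is $\alpha$.} Fix a power of two $s_0\le1/d$. Consider the cubes in $Q^+$ or $Q^-$ of side $s=2^{-k}s_0$ with vertices in $\frac s2\mathbb Z^d$, for $0\le k\le k_n$. Apply Lemma \ref{l:rigid}, with the bonds in (C2), to these cubes and to $Q^\pm$. If $k_n\to\infty$ slowly enough, the union $Z_n$ of the exceptional sets has measure $o(s_n^d)$, where $s_n=2^{-k_n}s_0$. The set $Z_n$ does not depend on time. Passing to a subsequence, we assume $\sum|Z_n|<\infty$.

Let $R_n^\pm(t)$ be the projection of $u_n(t)$ onto the rigid motions in $L^2(Q^\pm\setminus Z_n)$. Put $v_n=u_n-R_n^+$ and $P_n=R_n^+-R_n^-$. Then $v_n$ has the same strains as $u_n$, and at all times
\[
|v_n|\le C\ \text{ on }Q^+\setminus Z_n,\qquad|v_n+P_n|\le C\ \text{ on }Q^-\setminus Z_n .
\]
By \eqref{e:acc}, $|\ddot R_n^+|+|\ddot v_n|\le C$ on $Q$. By (C1) and Poincar\'e's inequality, $v_n(0)$ and $\dot v_n(0)$ tend to zero in $L^2(Q)$. By (C4), $\|P_n(T_n)\|_{L^\infty(Q)}\to\infty$.

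Let $\Gamma_1$ be the closed unit disc in $\{x_d=0\}$. For $p\in\Gamma_1$ let $w_n(p,t)$ be the mean of $v_n(t)$ over $(B_\eta(p)\cap Q^+)\setminus Z_n$ minus its mean over $(B_\eta(p)\cap Q^-)\setminus Z_n$. Then
\[
w_n(p,t)=P_n(p,t)+O\big(1+\eta\|P_n(t)\|_{L^\infty(Q)}\big).
\]
The supremum over $\Gamma_1$ is a norm on the rigid motions. So for small $\eta$ we have $\|P_n\|_{L^\infty(Q)}\le C(1+\sup_{\Gamma_1}|w_n|)$.

Consequently, for large $n$ there is a first time $t_n<T_n$ at which $\sup_{\Gamma_1}|w_n|=\alpha$, and $|v_n|\le C$ on $(Q\setminus Z_n)\times[0,t_n]$. The initial conditions and the bound on $\ddot v_n$ keep $t_n$ away from zero. By interpolation $\dot v_n$ is bounded on the same set, uniformly in $n$.

\emph{Step 2: compactness.} Let $t\le t_n$. On each of our cubes of side $s$, and off $Z_n$, the field $v_n(t)$ is within $C\sqrt s$ of a rigid motion. The gradients of the rigid motions for a cube and for a cube of twice the size containing it differ by at most $Cs^{-1/2}$. Summing from the scale $s_0$, the gradient at scale $s$ is at most $Cs^{-1/2}$. Hence
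\begin{equation}\label{e:holder}
|v_n(x,t)-v_n(y,t)|\le C\big(|x-y|+s_n\big)^{1/2}
\end{equation}
for $x,y\notin Z_n$ on the same side.

Let $\mathcal K$ be the set of fields $v$ on $Q$ with these three properties:
\begin{itemize}
\item the restrictions of $v$ to $Q^\pm$ have $C^{0,1/2}$ norm at most $C_0$;
\item $|r|\le r^c$ on all one-sided bonds;
\item the traces satisfy $|v^+-v^-|\le2\alpha$ on $\Gamma_1$.
\end{itemize}
Take any times $\tau_n\le t_n$. By \eqref{e:holder} and the Arzel\`a--Ascoli argument, a subsequence of $v_n(\tau_n)$ converges uniformly off $Z_n$ to a field with the first property, for a suitable $C_0$. The second property follows from (C2) and continuity. The functions $w_n(\cdot,\tau_n)$ converge uniformly to a limit within $C\sqrt\eta$ of $v^+-v^-$. We fix $\eta$ with $C\sqrt\eta\le\alpha/2$, which gives the third property. Thus
\begin{equation}\label{e:nearK}
\sup_{t\le t_n}\ \inf_{v\in\mathcal K}\ \sup_{Q\setminus Z_n}|v_n(t)-v|\ \longrightarrow\ 0 .
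\end{equation}

Shift time so that $t_n$ becomes $0$. Along a subsequence $t_n\to t_*\in(0,\infty]$, and $v_n(x,t)\to v(x,t)$ for almost every $x$, locally uniformly in $t\in(-t_*,0]$. Here $v(t)\in\mathcal K$ for each $t$. If $t_*<\infty$, the initial conditions give $|v(x,t)|\le C(t+t_*)^2$. By the choice of $t_n$ there is $p\in\Gamma_1$ at which the jump $w(t)=v^+(p,t)-v^-(p,t)$ satisfies
\[
|w(0)|\ge\alpha/2,\qquad|w(t)|\le2\alpha\quad\text{for }-t_*<t\le0 .
\]

\emph{Step 3: the equation for the jump.} For $x\in(-3,3)^d$ and $z\in\R^d$ put
\[
F(x,z,t)=\frac2{\omega_d}\int_{|\xi|<1}J(|\xi|)\,g'\Big(\frac{(v(x+\xi,t)-z)\cdot e}{\sqrt{|\xi|}}\Big)\frac{e}{\sqrt{|\xi|}}\,d\xi .
\]
By dominated convergence $F$ is continuous in $(x,z)$, also across $x_d=0$. Passing to the limit in \eqref{e:motion} gives, for almost every $x$ and as distributions in time,
\begin{equation}\label{e:limit}
\ddot v(x,t)=F(x,v(x,t),t)+M(x,t)-k(x,t).
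\end{equation}
Here $k$ is the weak$^*$ limit of $\ddot R_n^+$, so it is affine in $x$. The term $M$ is the weak$^*$ limit of the force due to $f-g'(r)$. It vanishes if all $\beta_n=0$.

To estimate $M$, let $\kappa(s)=g'(r^c)-g'(r^c+s)$ for $s\ge0$. This function is bounded, continuous and nondecreasing. It satisfies $\kappa(s)\le Cs$, and $\kappa(s)=o(s)$ as $s\to0$ because $g''(r^c)=0$. From \eqref{e:force},
\[
|f-g'(r)|\le\kappa(\max\{r_+,r_-\}-r^c).
\]
By \eqref{e:nearK}, the largest past value of $|r|$ on almost any fixed bond is asymptotically at most the supremum of $|r|$ on that bond over $\mathcal K$. For the bond $(x,x+\xi)$ with $\xi_d\ne0$, the upper limit of this supremum as $x\to p$ is at most $r^c+2\alpha|\xi|^{-1/2}$. Indeed, the strain differs by at most $2\alpha|\xi|^{-1/2}+o(1)$ from that of a one-sided bond issuing from $p$. By Fatou's lemma,
\[
\operatorname*{ess\,lim\,sup}_{x\to p}\|M(x,\cdot)\|_\infty\le C\int_{|\xi|<1}\kappa\big(2\alpha|\xi|^{-1/2}\big)\frac{d\xi}{\sqrt{|\xi|}} .
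\]
The right side is $o(\alpha)$ as $\alpha\to0$, by dominated convergence.

Let $x\to p$ from both sides in \eqref{e:limit} and subtract. The term $k$ cancels, and we obtain
\begin{equation}\label{e:jump}
|\ddot w+A(t)w|\le o(\alpha),\qquad
A(t)=\frac2{\omega_d}\int_0^1\!\!\int_{|\xi|<1}\frac{J(|\xi|)}{|\xi|}\,g''(r_\sigma)\,e\otimes e\,d\xi\,d\sigma,
\end{equation}
where $r_\sigma=(v(p+\xi)-v^-(p)-\sigma w)\cdot e/\sqrt{|\xi|}$. Clearly $|A|\le C$.

\emph{Step 4: the force is restoring.} Let $r_*(\xi)=(v(p+\xi)-v^\pm(p))\cdot e/\sqrt{|\xi|}$, where the sign is that of $\xi_d$. Then $|r_*|\le r^c$ and $|r_\sigma-r_*|\le2\alpha|\xi|^{-1/2}$. Let $A_*$ be the matrix obtained from $A$ by replacing $r_\sigma$ with $r_*$. Since $g''$ is bounded and continuous, $A-A_*\to0$ as $\alpha\to0$, uniformly over $\mathcal K$. The integrand of $A_*$ is positive semidefinite.

We claim that $|r_*|\le r^c/\sqrt2$ somewhere on the hemisphere $\{|\xi|=1/4,\ \xi_d\ge0\}$, where upper traces are used on the rim. Otherwise $r_*$ has constant sign there. For $\xi$ on the rim, the bond from $p-\xi$ to $p+\xi$ has strain
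\[
\frac{r_*(\xi)+r_*(-\xi)}{\sqrt2},
\]
which would exceed $r^c$ in absolute value. This bond is a limit of one-sided bonds, so the claim follows.

By the H\"older bound, $|r_*|\le0.9\,r^c$ on a subset of $\{1/8<|\xi|<1/2\}$ whose measure is bounded below in terms of $C_0$, $d$ and $r^c$. Therefore $A_*\ge2c_*I$ for some $c_*>0$, and $A\ge c_*I$ when $\alpha$ is small.

\emph{Step 5: the jump cannot reverse.} We claim that each $w(t)$ is a nonnegative multiple of $w(0)$. If not, there is a direction $e$ with $e_d>0$ such that $w(t)\cdot e$ and $w(0)\cdot e$ are nonzero and of opposite sign. Consider the sufficiently short bonds that cross the plane near $p$ with direction near $e$. For $v$ they have $r>2r^c$ at one of the two times and $r<-2r^c$ at the other. Almost every such bond has the same property for $v_n$ when $n$ is large. By Fatou's lemma this contradicts (C3).

Write $w(t)=\alpha\phi(t)\,w(0)/|w(0)|$. If $t_*<\infty$, extend $\phi$ by zero to $(-\infty,0]$; the extension is $C^{1,1}$. By \eqref{e:jump} and Step 4,
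\[
0\le\phi\le2,\qquad\phi(0)\ge\tfrac12,\qquad|\ddot\phi|\le C,\qquad\ddot\phi+c_*\phi\le o(1)\quad\text{as }\alpha\to0 .
\]
In particular $|\dot\phi|\le C$. Multiply the last inequality by $1-\cos(\sqrt{c_*}\,t)$ and integrate by parts over $(-\tau,0)$, with $\tau=2\pi/\sqrt{c_*}$. This gives
\[
c_*\int_{-\tau}^0\phi\,dt\le o(1).
\]
The left side is bounded below by a positive constant independent of $\alpha$. For small $\alpha$ we have a contradiction.
\end{proof}

\section{Proof of the principal results}\label{s:proofs}

\begin{proof}[Proof of Proposition \ref{p:count}]
By rescaling time we may take $\rho=1$. Suppose that for each integer $j\ge1$ the assertion fails with $\theta=\theta_j=r^c/j$ and $\gamma_0=1/j$, for some specimen, data, parameter $\beta$ and time $t$. Put $\sigma=\langle N_{\theta_j}\rangle$ and $\nu=\langle g(r)\rangle$.

We recall \cite[Theorem 2.56]{AFP}: a Radon measure whose upper $(d-1)$-density is at least $c$ on a Borel set dominates $c\Hd$ on that set. So the upper density of $\sigma$ is less than $m_0+1/j$ on a subset of $\Jt$ of positive $\Hd$ measure. By the same theorem, at $\Hd$-almost every point of $\Jt$ the upper density of $\nu$ is finite and that of $(|\nabla u_0|^2+|v_0|^2)\,dx$ is zero.

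Choose a jump point $x_0$ with these three properties, with traces $u^\pm$, and rotate so that its normal is the last coordinate vector. For a small radius $\varrho$, the closed ball $B$ of that radius about $x_0$ lies in $D$ and satisfies
\begin{gather*}
\sigma(B)<(m_0+\tfrac1j)\,\omega_{d-1}\varrho^{d-1},\qquad
\nu(B)<\tfrac1j|u^+-u^-|^2\varrho^{d-2},\\
\int_B|\nabla u_0|^2+|v_0|^2\,dx<\tfrac1j\varrho^{d-1}.
\end{gather*}
We also require that $(u^0(x_0+\varrho\,\cdot,t)-u^-)/|u^+-u^-|$ be within $1/j$ of $a_j\one_{\{x_d>0\}}$, in a fixed metric for convergence in measure on $B_1$. Here $a_j=(u^+-u^-)/|u^+-u^-|$.

For $\epsilon=\epsilon_n$ small enough, the approximating measures satisfy the same strict inequalities, and by \eqref{e:conv} the last requirement holds for $u^\epsilon(t)$ with $2/j$. We take $\epsilon$ so small that also
\[
L_j=\varrho/\epsilon\ge j,\qquad\lambda_j=|u^+-u^-|/\sqrt\epsilon\ge j,\qquad\epsilon^{3/2}\|b\|_\infty\le1/j .
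\]
The field
\[
u_j(x,s)=\epsilon^{-1/2}\big(u^\epsilon(x_0+\epsilon x,\epsilon s)-u^-\big),\qquad0\le s\le T_j=t/\epsilon,
\]
solves \eqref{e:motion} with horizon $1$ and body force at most $1/j$. This scaling preserves $r$, and it multiplies bond measures and energies by $\epsilon^{1-d}$. We may assume $a_j\to a$.

Let $\Sigma_j$ be the set of bonds in $B_{L_j}$ with $N_{\theta_j}\ge1$. For $A\subset B_{L_j}$ define
\[
\mu_j(A)=m(\{x\in A,\ N_{\theta_j}=2\})+\int_A|\nabla u_j(0)|^2+|\dot u_j(0)|^2\,dx .
\]
Then $u_j(T_j)$, $\Sigma_j$ and $\mu_j$ satisfy (i)--(iii) of Lemma \ref{l:flat}. The conclusion of that lemma gives (C1)--(C4), which contradicts Lemma \ref{l:cut}.
\end{proof}

\begin{proof}[Proof of Propositions \ref{p:heal} and \ref{p:memory}]
Fix $\theta$ and $\gamma_0$ from Proposition \ref{p:count}. Suppose that functions $F_n$ of the bond satisfy, for some $c>0$ and all large $\Lambda$,
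\begin{equation}\label{e:pointwise}
F_n\ge g(r),\qquad F_n\ge(g(\Lambda)-c)\one_{\{|r|\ge\Lambda\}}+cN_\theta,\qquad c\le g(\Lambda).
\end{equation}
We claim that
\begin{equation}\label{e:total}
\liminf_{n\to\infty}\int F_n\,dm^{\epsilon_n}\ge\int_DW(\mathcal Eu^0)\,dx+(\Gc+c\gamma_0)\Hd(\Jt).
\end{equation}
We may assume that the lower limit is finite and pass to a subsequence attaining it. By Lemma \ref{l:slice} and Proposition \ref{p:count}, the measure $\langle F_n\rangle$ dominates both $W(\mathcal Eu^0)\,dx$ and $(g(\Lambda)m_0+c\gamma_0)\Hd\res\Jt$. These are mutually singular, so it dominates their sum. Letting $\Lambda\to\infty$ proves \eqref{e:total}.

Let $\beta=0$. A bond that has not healed has $N_\theta\le1$, and if $N_\theta=1$ then $|r(t)|>r^c/2$. Hence
\[
N_\theta\le\one_{\{|r(t)|>r^c/2\}}+2\cdot\one_{\{\text{healed}\}} .
\]
It follows that $F_n=g(r)+C^+\one_{\{\text{healed}\}}$ satisfies \eqref{e:pointwise} with $c=c_1:=\frac12g(r^c/2)$. Now \eqref{e:release} and \eqref{e:total} give Proposition \ref{p:heal}.

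Let $\beta>0$ and put $c_2=\Delta(0,r^c+\theta)$. Then $0<c_2\le g(r^c+\theta)$. The function $\Delta(0,\cdot)$ is nondecreasing, and $g(p)+\Delta(p,q)\ge\Delta(0,q)$. So for $r\ge0$ and $\Lambda\ge r^c+\theta$,
\begin{align*}
g(r)+\Delta(r,r_+)+\Delta(0,r_-)&\ge\max\{g(r),\Delta(0,r_+)\}+\Delta(0,r_-)\\
&\ge(g(\Lambda)-c_2)\one_{\{|r|\ge\Lambda\}}+c_2N_\theta .
\end{align*}
The case $r\le0$ is symmetric. Thus $F_n=G(t)$ satisfies \eqref{e:pointwise} with $c=\beta c_2$, and \eqref{e:release} and \eqref{e:total} give Proposition \ref{p:memory}. Both propositions hold with $\gamma=\gamma_0\min\{c_1,c_2\}$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:hyp}]
(a) Fix $\epsilon$ and regard the values $u^\epsilon(y,s)$ under the integral in \eqref{e:motion} as given. Then $u^\epsilon(x,\cdot)$ solves an ordinary differential equation that is Lipschitz in the unknown. For $x$ near $\Gamma$ and farther than $\epsilon$ from $\partial D$, the equation and its initial values depend continuously on $x$. So $u^\epsilon(t)$ is continuous there.

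Let $B\Subset D$ be a ball and let $\epsilon$ be small. A bond in $B$ that crosses $\Gamma$ splits at $\Gamma$ into two collinear bonds, of lengths $s_1$ and $s_2$. By continuity both have $|r|\le r^c$. Elongations add, so the whole bond satisfies
\[
|r|\le r^c\,\frac{\sqrt{s_1}+\sqrt{s_2}}{\sqrt{s_1+s_2}}\le\sqrt2\,r^c .
\]
Lemma \ref{l:slice} with $\Lambda=2r^c$ now gives $\Hd(\Jt\cap B)=0$.

(b) We have $N_\theta\le\one_{\{\text{crosses }\Gamma\}}+2\cdot\one_{O^\epsilon}$. By the definition of $m_0$,
\[
\langle\one_{\{\text{crosses }\Gamma\}}\rangle\le m_0\Hd\res\Gamma .
\]
We may assume that the lower limit in (b) is finite and attained. Evaluating the measures on $\Jt$ and using Proposition \ref{p:count} gives $2\langle\one_{O^{\epsilon_n}}\rangle(\Jt)\ge\gamma_0\Hd(\Jt)$.
\end{proof}

\section{Conclusions}\label{s:concl}

The toughness $\Gc$ is computed from a configuration in which exactly the bonds crossing a plane are broken, each of them once. We have shown that the nonlocal dynamics cannot reach this configuration from intact material, even approximately. For any limit crack, in any dimension and at any speed, the softening count is larger by a fixed factor. In the double well model the surplus either heals or is paid for out of the energy released. When loss of strength is permanent it is always paid for, and classic dynamic fracture with toughness $\Gc$ is not the limit once a crack grows.

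The results have three limitations. The constant $\gamma$ comes from a compactness argument and is not explicit. For $\beta=0$ we have not removed the healing term from Proposition \ref{p:heal}; that result shows that Griffith's balance would require healed bonds of fracture energy at least $\gamma$ per unit crack area. Finally, Proposition \ref{p:memory} uses that irreversibility begins at the peak of the force and that tension and compression have separate histories. It does not cover the damage law of \cite{LB}.

\begin{thebibliography}{99}
\bibitem{AFP} L. Ambrosio, N. Fusco, D. Pallara, \emph{Functions of Bounded Variation and Free Discontinuity Problems}, Oxford University Press, 2000.
\bibitem{DalMaso} G. Dal Maso, Generalised functions of bounded deformation, \emph{J. Eur. Math. Soc.} 15 (2013), 1943--1997.
\bibitem{DTT} Q. Du, Y. Tao, X. Tian, A peridynamic model of fracture mechanics with bond-breaking, \emph{J. Elasticity} 132 (2018), 197--218.
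\bibitem{Freund} L. B. Freund, \emph{Dynamic Fracture Mechanics}, Cambridge University Press, 1990.
\bibitem{Gobbino} M. Gobbino, Finite difference approximation of the Mumford--Shah functional, \emph{Comm. Pure Appl. Math.} 51 (1998), 197--228.
\bibitem{JL20} P. K. Jha, R. Lipton, Kinetic relations and local energy balance for LEFM from a nonlocal peridynamic model, \emph{Int. J. Fract.} 226 (2020), 81--95.
\bibitem{Lipton14} R. Lipton, Dynamic brittle fracture as a small horizon limit of peridynamics, \emph{J. Elasticity} 117 (2014), 21--50.
\bibitem{Lipton16} R. Lipton, Cohesive dynamics and brittle fracture, \emph{J. Elasticity} 124 (2016), 143--191.
\bibitem{LB} R. Lipton, D. Bhattacharya, Energy balance and damage for dynamic brittle fracture from a nonlocal formulation, arXiv:2401.01861.
\bibitem{LJ19} R. Lipton, P. K. Jha, Classic dynamic fracture recovered as the limit of a nonlocal peridynamic model: The single edge notch in tension, arXiv:1908.07589.
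\bibitem{LJ21} R. Lipton, P. K. Jha, Nonlocal elastodynamics and fracture, \emph{Nonlinear Differ. Equ. Appl.} 28 (2021), article 23.
\bibitem{Mazars} J. Mazars, A description of micro- and macroscale damage of concrete structures, \emph{Eng. Fract. Mech.} 25 (1986), 729--737.
\bibitem{Silling} S. A. Silling, Reformulation of elasticity theory for discontinuities and long-range forces, \emph{J. Mech. Phys. Solids} 48 (2000), 175--209.
\bibitem{SWAB} S. A. Silling, O. Weckner, E. Askari, F. Bobaru, Crack nucleation in a peridynamic solid, \emph{Int. J. Fract.} 162 (2010), 219--227.
\bibitem{Slepyan} L. I. Slepyan, \emph{Models and Phenomena in Fracture Mechanics}, Springer, 2002.
\bibitem{WA} O. Weckner, R. Abeyaratne, The effect of long-range forces on the dynamics of a bar, \emph{J. Mech. Phys. Solids} 53 (2005), 705--728.
\end{thebibliography}

\end{document}
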